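\documentclass{amsart}

\usepackage{amssymb,amsmath,enumerate}

\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ld}{\operatorname{ld}}
\newcommand{\agr}[1]{{#1}^{\mathsf g}}
\newcommand{\tr}{\mathsf T}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\ov}{\overline}
\newcommand{\col}{\colon}
\newcommand{\lra}{\longrightarrow}
\newcommand{\xra}{\xrightarrow}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{chunk}[theorem]{}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{theorem}

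\begin{document}

\title[Koszul syzygies over short local rings]
{Sharp bounds for Koszul syzygies\\ over short local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $(R,\fm,k)$ be a commutative local ring with $\fm^3=0$.  The rings
over which the number of non-linear syzygies of every module is bounded
linearly by its number of generators are characterized by inequalities on
Hilbert functions.  They include the rings with a Conca generator.
An explicit number $\tau\ge1$ is attached to each one.  When $\tau>1$,
every module with $m$ generators reaches a Koszul syzygy within
$\log_\tau m+O(1)$ steps.  When, in addition, $k$ is infinite, this bound
is shown to be optimal up to an additive constant, ring by ring.
The number $\tau$ is computed for generic rings.
\end{abstract}

\maketitle

\section*{Introduction}

The subject of this paper is the time that it takes a minimal free
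resolution to become linear.  Throughout, $(R,\fm,k)$ is a commutative
noetherian local ring with $\fm^3=0\ne\fm^2$, all modules are finite, and
we set
  \[
e=\rank_k(\fm/\fm^2)\quad\text{and}\quad r=\rank_k(\fm^2)\,.
  \]
Let $F$ be a minimal free resolution of an $R$-module $M$, and let
$\agr{(-)}$ denote associated graded objects for the $\fm$-adic filtration.
Herzog and Iyengar \cite{HI} call $M$ \emph{Koszul} if the induced complex
  \[
\cdots\lra\agr{F_n}(-n)\lra\cdots\lra\agr{F_1}(-1)\lra\agr{F_0}\lra\agr M\lra0
  \]
is exact.  The \emph{linearity defect} $\ld M$ is the infimum of those $n$
for which the syzygy module $\Omega_n(M)$ is Koszul.

Avramov, Iyengar, and \c Sega \cite[1.1]{AIS} proved that if $\fm$ has,
possibly after inflation, a \emph{Conca generator}, meaning an element $x$
with $x^2=0$ and $x\fm=\fm^2$, then $k$ is Koszul, $\ld M$ is finite for
every $M$, and the Poincar\'e series of $M$ has the form
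  \[
P^R_M(t)=\frac{p_M(t)}{1-et+rt^2}\quad\text{with}\quad p_M(t)\in\mathbb Z[t]\,.
  \]
By Conca \cite{Co}, this applies to generic quadratic algebras with
$r\le e-1$.  Finiteness of all linearity defects has since been proved for
other classes of rings, among them generic Gorenstein algebras of socle
degree three \cite{HS} and Koszul algebras with at most three independent
quadrics \cite{AS}; see also \cite{CINR}.  It fails over some Koszul
algebras with $\fm^3=0$, by Roos \cite{Ro}.

These proofs go through Golod homomorphisms from complete intersections,
and do not say which syzygy is Koszul.  For Gorenstein rings with $\fm^3=0$
the answer can be read from a classification of the non-Koszul modules,
\cite[4.6]{AIS}.  Our purpose is to give an answer in general, under a
hypothesis that is weaker than the existence of a Conca generator and is
necessary for the estimates obtained.

Let $\ov k$ be an algebraic closure of $k$.  By a \emph{graded quotient}
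of $R$ we mean a quotient $S\ne\ov k$ of $\ov k\otimes_k\agr R$ by a proper
homogeneous ideal; we write its Hilbert series as $H_S(t)=1+e_St+r_St^2$.
We say that $R$ is \emph{thin} if $r_S<e_S$ holds for every graded
quotient, and in that case we set
  \[
\tau=\tau(R)=\min_{r_S>0}\ \frac{e_S+\sqrt{e_S^2-4r_S}}{2r_S}\,.
  \]
One has $\tau\ge1$, with equality precisely when $r_S=e_S-1>0$ for some $S$.

Our main result is that the conclusions of \cite[1.1]{AIS} hold over every
thin ring, and that when $\tau>1$ and $k$ is infinite one has
  \[
\sup\{\ld M\mid M\text{ is generated by $m$ elements}\}=\log_\tau m+O(1)\,.
  \tag{$*$}
  \]
The same formula gives the largest degree of $p_M(t)$.  The upper bound is
explicit, holds for every $k$, and comes from an inequality that
characterizes both thinness and the number $\tau$.  These results are
stated, and the upper bounds are proved, in Section~\ref{sec:syzygies}.

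In Section~\ref{sec:complexes} we construct modules that attain the bound.
In Section~\ref{sec:converse} we show that the inequality fails over every
ring that is not thin.

Section~\ref{sec:generic} deals with specific rings.  Those with a Conca
generator are thin, but not conversely.  For generic algebras with
$r\le e-2$ formula ($*$) holds with $\tau=(e+\sqrt{e^2-4r})/2r$.

The correction terms that we estimate go back to Lescot \cite{Le}, and are
studied by Ringel and Zhang \cite[\S3]{RZ}.  Two ideas come from group
theory, although no result from that subject is used.  The control of
syzygies by Euler characteristics of small objects is modeled on the use of
non-positive and negative immersions by Wise and by Louder and Wilton, see
\cite{LW}.  Section~\ref{sec:converse} was suggested by the link between
coherence and the second $L^2$-Betti number established by Fisher and
S\'anchez-Peralta \cite{FS}.

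\section{Koszul syzygies}
\label{sec:syzygies}

For an $R$-module $M$ with minimal free resolution $F$ set
$\beta_n(M)=\rank_RF_n$, let $H_M(t)$ be the Hilbert series of $\agr M$,
and for $n\ge1$ set
  \[
w_n(M)=\rank_k\frac{\Omega_n(M)\cap\fm^2F_{n-1}}{\fm\,\Omega_n(M)}\,.
  \]
This number counts the minimal $n$th syzygies with no linear part.
The ring $R$ is said to be Koszul if the module $k$ is.

The next two theorems are the main results of the paper.

\begin{theorem}
  \label{thm:main}
For each real number $z\ge1$ the following are equivalent.
  \begin{enumerate}[\quad\rm(i)]
  \item
The ring $R$ is thin and $z\le\tau$.
  \item
Every $R$-module $M$ satisfies
$\sum_{n\ge1}w_n(M)z^{n-1}\le r\beta_0(M)$.
  \item
For some constant $c$, every $R$-module $M$ satisfies
$\sum_{n\ge1}w_n(M)z^{n-1}\le c\beta_0(M)$.
  \end{enumerate}
When they hold $R$ is Koszul, every $R$-module $M$ has a Koszul syzygy
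module, and $P^R_M(t)\cdot(1-et+rt^2)$ is a polynomial, of degree
$\ld M+1$ whenever $\ld M\ge2$.
\end{theorem}

The constant in (ii) cannot be lowered, as $w_1(R/\fm^2)=r$.

\begin{theorem}
  \label{thm:growth}
Assume that $R$ is thin, and for $m\ge1$ set
  \[
\lambda_R(m)=\sup\{\ld M\mid\beta_0(M)\le m\}\,.
  \]
  \begin{enumerate}[\quad\rm(1)]
  \item
If $\tau>1$, then $\lambda_R(m)\le1+\log_\tau(rm)$.
  \item
If $\tau>1$ and $k$ is infinite, then $\lambda_R(m)\ge\log_\tau m-c$ for some
constant $c$.
  \item
If $\tau=1$ and $k$ is infinite, then $\lambda_R(m)\ge cm$ for some $c>0$
and all $m\gg0$.
  \end{enumerate}
\end{theorem}

Parts (2) and (3) are proved in Section~\ref{sec:complexes}, and the
implication (iii)$\implies$(i) in Section~\ref{sec:converse}.  Everything
else is proved in this section.  We set $A=\agr R$, write $\dim$ for the
dimension of a vector space, and $(-)^*$ for its dual.

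\begin{chunk}
  \label{ch:w}
Set $\Omega_n=\Omega_n(M)$, and for $n\ge1$ let $K$ be the kernel of
$\agr{F_{n-1}}\to\agr{\Omega_{n-1}}$.  Its only non-zero components are
  \[
K_1=(\Omega_n+\fm^2F_{n-1})/\fm^2F_{n-1}
  \quad\text{and}\quad
K_2=\Omega_n\cap\fm^2F_{n-1}\,.
  \]
One has $A_1K_1=\fm\Omega_n$ and $\fm^2\Omega_n=0$.  Thus, the submodule
$K'=AK_1$ satisfies
  \begin{equation}
  \label{eq:split}
K\cong K'\oplus k(-2)^{w_n(M)}
  \quad\text{and}\quad
\agr{\Omega_n}(-1)\cong K'\oplus k(-1)^{w_n(M)}\,.
  \end{equation}

If all the $w_n(M)$ vanish, then the sequences
$0\to\agr{\Omega_n}(-1)\to\agr{F_{n-1}}\to\agr{\Omega_{n-1}}\to0$ are exact,
so $M$ is Koszul.  If $w_n(M)\ne0$, then
$F_n/\fm F_n\to\fm F_{n-1}/\fm^2F_{n-1}$ is not injective, so $M$ is not
Koszul.  As $w_n(\Omega_i)=w_{n+i}(M)$, we get
  \begin{equation}
  \label{eq:ld}
\ld M=\sup\big(\{0\}\cup\{n\mid w_n(M)\ne0\}\big)\,.
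  \end{equation}

From \eqref{eq:split} one obtains
$\beta_{n-1}(M)H_R(t)-H_{\Omega_{n-1}}(t)=tH_{\Omega_n}(t)+w_n(M)(t^2-t)$.
Replacing $t$ by $-t$, multiplying by $t^{n-1}$, and summing over $n$ yields
  \begin{equation}
  \label{eq:poincare}
P^R_M(t)\cdot H_R(-t)=H_M(-t)+(1+t)\sum_{n\ge1}w_n(M)t^n\,.
  \end{equation}
\end{chunk}

\begin{remark}
  \label{rem:graded}
By \eqref{eq:split}, the graded module $\agr M$ determines both $w_1(M)$
and $\agr{\Omega_1(M)}$.  By induction, the numbers $w_n(M)$, computed over
$R$, equal the numbers $w_n(\agr M)$, computed over $A$.

Every graded $A$-module generated in degree $0$ has the form $\agr M$.
Indeed, write it as $A^m/(K_1\oplus K_2)$, and let $M$ be the quotient of
$R^m$ by the submodule generated by $K_2$ and by liftings of a basis of
$K_1$.  We may therefore work with graded $A$-modules generated in degree $0$.

Extension of the field $k$ changes neither $w_n$ nor $\beta_0$.  Restriction
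of scalars along an extension of finite degree $d$ multiplies both by $d$,
as it preserves minimal free resolutions and their $\fm$-adic filtrations.
\end{remark}

\begin{chunk}
  \label{ch:z}
For $z\ge1$, condition (i) of Theorem~\ref{thm:main} is equivalent to
  \begin{equation}
  \label{eq:z}
e_S\ge z^{-1}+r_Sz\quad\text{for every graded quotient $S$}\,.
  \end{equation}
Indeed, this inequality says $H_S(-z)\le0$, and it implies $e_S>r_S$.
When $e_S>r_S>0$, the number $1$ lies between the roots of $H_S(-t)$, so the
inequality holds if and only if $z$ does not exceed the larger root.  When
$r_S=0$ it holds trivially.
\end{chunk}

Call a graded $A$-module $L=L_0\oplus L_1\oplus L_2$ \emph{nondegenerate}
if $A_2L_0=L_2$ and $A_2g\ne0$ for every non-zero $g\in L_0$.  Its
\emph{type} is $(\dim L_0,\dim L_1,\dim L_2)$.  If $L$ is nondegenerate of
type $(a,b,c)$, then $c\le ra$, and $L^*(-2)$ is nondegenerate of type
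$(c,b,a)$.  The key observation is that \eqref{eq:z} propagates from cyclic
modules to all nondegenerate ones.

\begin{lemma}
  \label{lem:hilbert}
Assume that \eqref{eq:z} holds for some $z\ge1$.  If $L$ is nondegenerate
of type $(a,b,c)$, then one has
  \[
b\ge az^{-1}+cz\quad\text{and}\quad b\ge az+cz^{-1}\,.
  \]
Assume, in addition, that $k=\ov k$, that $z>1$, and that \eqref{eq:z} is
strict for all $S\ne A$.  Then $b=az^{-1}+cz$ implies $c=ra$.
\end{lemma}

\begin{proof}
Nondegeneracy is preserved by field extensions, so we may assume $k=\ov k$.
We induce on $\dim L$.  Since duality interchanges the two inequalities, in
proving them we may assume $a\le c$; the first one then implies the second.
If $a=0$, then $c=0$ and there is nothing to prove, so let $a>0$.

\emph{Case} 1.  Some non-zero $g\in L_0$ has $A_2g\ne L_2$.  Set
  \[
L'_2=A_2g\,,\quad L'_0=\{h\in L_0\mid A_2h\subseteq L'_2\}\,,
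  \quad\text{and}\quad L'_1=A_1L'_0\,.
  \]
The modules $L'$ and $L/L'$ are non-zero and nondegenerate.  Add their
inequalities.

From now on we assume $A_2g=L_2$ for every non-zero $g\in L_0$.

\emph{Case} 2.  For some $x\in A_1$ the rank $p$ of $x\col L_0\to L_1$
satisfies $0<p<a$.  Let $q$ be the rank of $x\col L_1\to L_2$.  The
submodule $(0:x)_L$ is nondegenerate of type $(a-p,b-q,c)$, so the induction
hypothesis gives
  \begin{equation}
  \label{eq:sub}
b\ge az^{-1}+cz+(q-pz^{-1})\,.
  \end{equation}
This suffices when $q\ge pz^{-1}$.  When $q\le pz^{-1}$ one has
$q\le p<a\le c$, so $L/xL$ is nondegenerate of type $(a,b-p,c-q)$, and the
induction hypothesis gives
  \begin{equation}
  \label{eq:quot}
b\ge az^{-1}+cz+(p-qz)\,,
  \end{equation}
which again suffices.

\emph{Case} 3.  Each $x\in A_1$ is either zero or injective on $L_0$.
Let $S$ be the quotient of $A$ by the annihilator of $L_0$.  Multiplication
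with a non-zero $g\in L_0$ embeds $S_1$ into $L_1$.  The map
$L_0\otimes_kL_2^*\to S_2^*$ given by $g\otimes\xi\mapsto(s\mapsto\xi(sg))$
kills no tensor of rank one.  The projectivization of its kernel thus misses
the Segre variety, which has dimension $a+c-2$; this forces $r_S\ge a+c-1$
(Hopf's lemma).  Therefore,
  \begin{equation}
  \label{eq:hopf}
b\ge e_S\ge z^{-1}+r_Sz\ge z^{-1}+(a-1)z+cz\ge az^{-1}+cz\,.
  \end{equation}

For the last assertion, note that $b=az^{-1}+cz$ and $b\ge az+cz^{-1}$ imply
$a\le c$, because $z>1$.  We go through the same cases, again by induction.
In Case 1 equality holds for $L'$ and for $L/L'$, whence $c=ra$.  In Case 2
one must have $q=pz^{-1}$, with equality in both \eqref{eq:sub} and
\eqref{eq:quot}.  This gives $c=r(a-p)$ and $c-q=ra$, which is impossible.
In Case 3 equality in \eqref{eq:hopf} gives $S=A$, $a=1$, and $c=r$.
\end{proof}

For a graded $A$-module $N=N_0\oplus N_1$, not necessarily generated by
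$N_0$, set
  \[
\Phi(N)=\max\{\dim Q_1-z^{-1}\dim Q_0\mid
Q\text{ is a graded quotient module of }N\}\,.
  \]
Evidently, one has $0\le\Phi(N)\le\dim N_1$.

\begin{proposition}
  \label{prop:contract}
Assume that \eqref{eq:z} holds for some $z\ge1$.  If $N$ is a graded
$A$-module generated in degree $0$ with $N_2=0$, then one has
  \[
\sum_{n\ge1}w_n(N)z^n\le\Phi(N)\,.
  \]
\end{proposition}

\begin{proof}
Set $E=A\otimes_kN_0$ and $K=\Ker(E\to N)$; thus, $K=K_1\oplus E_2$.
We first prove
  \begin{equation}
  \label{eq:contract}
z\Phi(K(1))\le\Phi(N)\,.
  \end{equation}
Let $U=U_1\oplus U_2$ be a graded submodule of $K$.  Define a submodule $J$
of $E$ by $J_i=\{u\in E_i\mid A_{2-i}u\subseteq U_2\}$.  The module $L=E/J$
is nondegenerate, say of type $(a,b,c)$, and $c=\dim(K_2/U_2)$.  As
$U_1\subseteq J_1$, the image $V$ of $K_1$ in $L_1$ has dimension at most
$d=\dim(K_1/U_1)$.  The module $L/(V\oplus L_2)$ is a quotient of $N$, so
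Lemma~\ref{lem:hilbert} gives
  \[
\Phi(N)\ge(b-d)-az^{-1}\ge cz-d=z(c-z^{-1}d)\,.
  \]
Taking the maximum over $U$ we get \eqref{eq:contract}.

A direct summand $k$ has no effect on $\Phi$, while a direct summand $k(-1)$
increases it by $1$.  Thus, \eqref{eq:split} and \eqref{eq:contract} yield
  \[
zw_1(N)+z\Phi(\agr{\Omega_1(N)})\le\Phi(N)\,.
  \]
The module $\agr{\Omega_1(N)}$ satisfies the hypotheses on $N$.  In view of
Remark~\ref{rem:graded}, iteration of this inequality gives the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \emph{\ref{thm:main}}, except for
\emph{(iii)$\implies$(i)}]
Assume (i) and set $\Omega=\Omega_1(M)$.  Applying
Proposition~\ref{prop:contract} to $\agr\Omega$ we obtain
  \[
\sum_{n\ge1}w_n(M)z^{n-1}\le w_1(M)+\rank_k(\fm\Omega)
=\rank_k(\Omega\cap\fm^2F_0)\le r\beta_0(M)\,.
  \]
This is (ii), which implies (iii).  Since $\Phi(k)=0$, the proposition also
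shows that $R$ is Koszul.  By (ii) almost all $w_n(M)$ vanish, so the
remaining assertions follow from \eqref{eq:ld} and \eqref{eq:poincare}.
\end{proof}

\begin{proof}[Proof of Theorem \emph{\ref{thm:growth}(1)}]
If $w_n(M)\ne0$, then (ii) with $z=\tau$ yields
$\tau^{n-1}\le r\beta_0(M)$.  Now use \eqref{eq:ld}.
\end{proof}

\section{Linear complexes}
\label{sec:complexes}

In this section we produce modules with few generators, whose resolutions
have a linear strand that is long, but finite.  The result is as follows.

\begin{theorem}
  \label{thm:existence}
If $R$ is thin, then there exist a constant $c$, and for each $n\ge1$ a
graded module $M_n$ over $\ov k\otimes_kA$ generated in degree $0$, such that
  \[
w_{n+1}(M_n)\ne0\quad\text{and}\quad
\beta_0(M_n)\le
  \begin{cases}
c\,\tau^n&\text{when }\tau>1\,;\\
c\,n&\text{when }\tau=1\,.
  \end{cases}
  \]
When $k$ is infinite, all the $M_n$ can be defined over one finite extension
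of $k$.
\end{theorem}

The first step is a reduction to a quotient at which the minimum defining
$\tau$ is attained.

\begin{lemma}
  \label{lem:large}
Assume that $R$ is thin and $k=\ov k$.  If $S=A/I$ has $r_S>0$ and
$H_S(-\tau)=0$, then for every $S$-module $M$ the numbers $w_n(M)$ are the
same over $S$ and over $A$.
\end{lemma}

\begin{proof}
Use Proposition~\ref{prop:contract} with $z=\tau$ and $N=S/S_2$.  One has
  \[
\Phi(N)=e_S-\tau^{-1}=r_S\tau
  \quad\text{and}\quad
w_1(N)=r-\dim(A_1I_1)\ge r_S\,.
  \]
Therefore, $I_2=A_1I_1$ and $w_n(N)=0$ for $n\ge2$.  By \eqref{eq:split},
$I(1)$ is a direct summand of $\agr{\Omega_1(N)}$, and hence is Koszul.  Thus,
$S$ has a linear resolution over $A$.

As $\Tor^A_i(S_{\ge1},k)$ lives in degrees greater than $i$, it follows that
the map $\Tor^A(S,k)\to\Tor^A(k,k)$ is injective.  Levin \cite[1.1]{Lv} proves
that this condition implies $P^A_M(t)=P^A_S(t)P^S_M(t)$ for all $S$-modules
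$M$.  Since $P^A_S(t)H_A(-t)=H_S(-t)$, we get
$P^A_M(t)H_A(-t)=P^S_M(t)H_S(-t)$.  Now apply \eqref{eq:poincare} over $A$
and over $S$.
\end{proof}

\begin{chunk}
  \label{ch:setup}
Among the graded quotients with $r_S>0$ and $H_S(-\tau)=0$ choose one of
least dimension.  It is defined over a finite extension of $k$.  By the
lemma, it suffices to construct the modules $M_n$ over $S$.

Changing notation, until the end of the proof of Theorem~\ref{thm:existence}
we assume that $k$ is algebraically closed and $A=S$.  Thus,
\eqref{eq:z} holds with $z=\tau$, one has
  \[
e=\tau^{-1}+r\tau\,,
  \]
and when $\tau>1$ the last assertion of Lemma~\ref{lem:hilbert} applies.
\end{chunk}

We need one result from the theory of non-commutative rank.

\begin{chunk}
  \label{ch:ncrank}
Let $\mathcal X\subseteq\Hom_k(V,V')$ be a space of maps of finite
dimensional vector spaces.  If $\dim(\mathcal XU)\ge\dim U$ holds for every
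subspace $U\subseteq V$, then for some $d\ge1$ the space
$\mathcal X\otimes_k\Hom_k(k^d,k^d)$ contains an injective map
$V^d\to V'^d$.  This combines the descriptions of non-commutative rank given
by Fortin and Reutenauer \cite{FR} and by Ivanyos, Qiao, and Subrahmanyam
\cite{IQS}; see also \cite[\S1.2]{DM}.

We use it in the following form.  Let $K=K_0\oplus K_1$ be a graded
$A$-module and $\gamma>0$ a rational number, such that
$\dim U\le\gamma\dim(A_1U)$ for all subspaces $U\subseteq K_0$.
\emph{For every sufficiently divisible $m$, a general $\gamma m\times m$
matrix with entries in $A_1$ induces an injection $K_0^m\to K_1^{\gamma m}$.}

Indeed, write $\gamma=v/u$, and let $\mathcal X$ consist of the maps
$K_0^u\to K_1^v$ given by matrices over $A_1$.  If $U'$ is a subspace of
$K_0^u$ and $U$ is spanned by the coordinates of its elements, then
$\mathcal XU'=(A_1U)^v$ has dimension at least $u\dim U\ge\dim U'$.  This
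settles the case $m=ud$.  Direct sums give the multiples of $ud$, and
injectivity is an open condition.
\end{chunk}

\begin{chunk}
  \label{ch:good}
A \emph{linear complex} of ranks $(y_0,\dots,y_m)$ is a complex
  \[
A^{y_0}\xra{\ \phi_1\ }A^{y_1}\lra\cdots\xra{\ \phi_m\ }A^{y_m}
  \]
whose matrices have entries in $A_1$.  Set $y_{-1}=0$.  We say that the
complex is \emph{linearly exact at $j$} if the following sequence is exact:
  \[
0\lra k^{y_{j-1}}\xra{\ \phi_j\ }A_1^{y_j}\xra{\ \phi_{j+1}\ }A_2^{y_{j+1}}\,.
  \]
Call a $y'\times y$ matrix over $A_1$ \emph{full} if it maps $A_1^y$ onto
$A_2^{y'}$.  Note that if the transpose $\phi^\tr$ is full, then the columns
of $\phi$ are linearly independent over $k$.

A pair $(\phi,\psi)$ with $\psi\phi=0$ is \emph{good} if $\phi^\tr$ and
$\psi$ are full.  A triple $(y,y',y'')$ is \emph{good} if it gives the ranks
of some good pair.  Sums of good triples are good, and a good triple remains
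good when $y''$ is decreased.  Set
  \[
g(y,y')=(ey'-y)/r\,.
  \]
By a count of dimensions, a good pair with $y''=g(y,y')$ is linearly exact in
the middle.
\end{chunk}

\begin{lemma}
  \label{lem:triple}
Let $\alpha\ge0$ and $\gamma>0$ be rational numbers with $\alpha+r\gamma=e$.
Assume that $b\ge\alpha a+\gamma c$ holds for each nondegenerate module of
type $(a,b,c)$ with $a\le r$.

The triple $(\alpha m,m,\gamma m)$ is then good for every sufficiently
divisible $m$.
\end{lemma}

\begin{proof}
Set $W=A_2^*$ and $V=A_1^*$; these are components of the $A$-module $A^*$.
Let $\psi$ be a general $\gamma m\times m$ matrix over $A_1$.

For a non-zero subspace $U\subseteq W$, the dual of $AU\subseteq A^*$ is
nondegenerate of type $(1,\dim A_1U,\dim U)$, whence
$\dim U\le\gamma^{-1}\dim(A_1U)$.  By \ref{ch:ncrank}, the map
$\psi^\tr\col W^{\gamma m}\to V^m$ is injective; that is, $\psi$ is full.
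The kernel $Y$ of $\psi\col A_1^m\to A_2^{\gamma m}$ thus has dimension
$\alpha m$.  Let $\phi$ be a matrix whose columns form a basis of $Y$.

It remains to show that $\phi^\tr$ is full; dually, that the map
$W\otimes_kY\to V^m$ induced by multiplication $W\otimes_kA_1\to V$ is
injective.  Set $Z=\Ker(W\otimes_kA_1\to V)$.  Inside $(W\otimes_kA_1)^m$ one
has
  \[
\Ker(W\otimes_kY\to V^m)=(W\otimes_kY)\cap Z^m
=\Ker\big(\psi\col Z^m\to(W\otimes_kA_2)^{\gamma m}\big)\,.
  \]
By \ref{ch:ncrank}, we need only verify $\dim U\le\gamma\dim(A_1U)$ for each
subspace $U\subseteq Z$, where the product is taken in the free module
$W\otimes_kA$.

Set $L=(W\otimes_kA)/AU$.  The natural map $W\otimes_kA\to A^*(-2)$ factors
through $L$ and is bijective in degree $0$, so $L$ is nondegenerate.  Its
type is $(r,\,re-\dim U,\,r^2-\dim A_1U)$.  The hypothesis now gives what we
need:
  \[
re-\dim U\ge\alpha r+\gamma(r^2-\dim A_1U)=re-\gamma\dim(A_1U)\,.\qedhere
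  \]
\end{proof}

\begin{lemma}
  \label{lem:glue}
If $m\ge2$ and any three consecutive terms of $(y_0,\dots,y_m)$ form a good
triple, then there is a linear complex with these ranks in which every pair
$(\phi_j,\phi_{j+1})$ is good.
\end{lemma}

\begin{proof}
Fix a good triple, and let $X$ be the variety of good pairs with these ranks.
When $\phi^\tr$ is full, the dimension of the space
$\{\psi\mid\psi\phi=0\}$ does not depend on $\phi$.  Thus, $X$ is open in a
vector bundle over an open set of matrices, so the projection
$(\phi,\psi)\mapsto\phi$ is an open map.  By symmetry, so is
$(\phi,\psi)\mapsto\psi$.

It follows that if $O$ is a non-empty open subset of the affine space of
matrices $\phi$, then those $\psi$ that form a good pair with some
$\phi\in O$ make up a non-empty open set.  Apply this to the given triples in
succession.
\end{proof}

\begin{construction}
  \label{con:tracks}
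We choose a pair $(\alpha,\gamma)$ to which Lemma~\ref{lem:triple} applies.

When $\tau=1$ take $\alpha=\gamma=1$; the hypothesis holds by
Lemma~\ref{lem:hilbert}.

When $\tau>1$ take $\gamma=\tau-\varepsilon$ and
$\alpha=\tau^{-1}+r\varepsilon$, where $\varepsilon>0$ is small and $\gamma$
is rational.  One then has $\alpha+r\gamma=e$ and
  \[
\alpha a+\gamma c=a\tau^{-1}+c\tau+\varepsilon(ra-c)\,.
  \]
By Lemma~\ref{lem:hilbert}, a nondegenerate module has
$b\ge a\tau^{-1}+c\tau$, with strict inequality unless $c=ra$.  As $b$ is an
integer, and only finitely many pairs $(a,c)$ occur with $a\le r$, the
hypothesis of Lemma~\ref{lem:triple} holds for small $\varepsilon$.  Since
$r\tau>\tau^{-1}$, we may also arrange
  \begin{equation}
  \label{eq:alpha}
\alpha<1<\alpha\gamma\,.
  \end{equation}

In both cases Lemma~\ref{lem:triple} applies to $(0,e/r)$ as well, because
$c\le ra$ gives $b\ge a\tau^{-1}+c\tau\ge ce/r$.  Fix $m$ such that
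$(\alpha m,m,\gamma m)$ and $(0,m,em/r)$ are good, and set $D=\alpha m^2$.
If $y$ and $y'$ are multiples of $D$ with $0\le y\le\alpha y'$, then
  \[
(y,y',g(y,y'))=\frac y{\alpha m}\,(\alpha m,m,\gamma m)
+\Big(\frac{y'}m-\frac y{\alpha m}\Big)(0,m,em/r)
  \]
is a sum of good triples.  Hence $(y,y',y'')$ is good for
$0\le y''\le g(y,y')$.

Define a \emph{track} to be a sequence $(p_i)_{i\ge0}$ of positive multiples
of $D$ that satisfies, with $p_{-1}=0$, the inequalities
  \[
p_{i-1}\le\alpha p_i\quad\text{and}\quad p_{i+1}\le g(p_{i-1},p_i)
  \quad\text{for all}\quad i\ge0\,.
  \]
\end{construction}

Linear exactness requires $y_{j+1}\ge g(y_{j-1},y_j)$, whereas good triples
satisfy the opposite inequality.  Insisting on equality at $n$ consecutive
places would, in general, force $y_0$ to be divisible by a large power of
$r$.  We avoid this loss by checking exactness at different places on
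different points of one irreducible variety.

\begin{proposition}
  \label{prop:exact}
Let $p^{(0)},p^{(1)},\dots$ be tracks, and set
$y_j=\sum_{s=0}^jp^{(s)}_{j-s}$.

If $y_{j+1}\ge g(y_{j-1},y_j)$ holds for all $j\ge0$, then for each $n$ there
is a linear complex of ranks $(y_0,\dots,y_{n+1})$ that is linearly exact at
$0,\dots,n$.  It can be defined over any infinite subfield over which $A$ is
defined.
\end{proposition}

\begin{proof}
Let $\mathcal Y_j$ be the variety of linear complexes of ranks
$(y_0,\dots,y_j)$ in which $\phi_i^\tr$ is full for all $i<j$.  The variety
$\mathcal Y_1$ is an affine space, and $\mathcal Y_{j+1}$ is a vector bundle
over the open subset of $\mathcal Y_j$ where $\phi_j^\tr$ is full.

Let $O_j\subseteq\mathcal Y_{j+1}$ consist of the complexes that are linearly
exact at $j$.  It is open, being the locus where
$\phi_{j+1}\col A_1^{y_j}\to A_2^{y_{j+1}}$ has rank at least $ey_j-y_{j-1}$.

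We claim that $O_j$ is not empty.  For $s=0,\dots,j$ set
$g_s=g(p^{(s)}_{j-s-1},p^{(s)}_{j-s})$.  By Construction~\ref{con:tracks},
Lemma~\ref{lem:glue} applies to the sequence
  \[
(0,p^{(s)}_0,\dots,p^{(s)}_{j-s},g_s)\,.
  \]
Place the resulting complex in positions $s-1,\dots,j+1$.  It is linearly
exact at $j$, and each of its matrices before the last one has a full
transpose.  The direct sum of these complexes has the same properties, and
has rank $y_i$ in each position $i\le j$.  Its rank in position $j+1$ is
$\sum_sg_s=g(y_{j-1},y_j)\le y_{j+1}$.  By adding rows of zeros to the last
matrix we get a point of $O_j$.

In particular, no $\mathcal Y_j$ is empty.  Hence all of them are irreducible,
and the truncation maps are dominant.  The preimages of $O_0,\dots,O_n$ in
$\mathcal Y_{n+1}$ are thus dense open sets, and so is their intersection.
Finally, $\mathcal Y_{n+1}$ is built from an affine space by passing to open
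subsets and to vector bundles, so its points over an infinite field of
definition are dense.
\end{proof}

\begin{proof}[Proof of Theorem \emph{\ref{thm:existence}}]
First we choose tracks as in Proposition~\ref{prop:exact}.

When $\tau=1$ one has $e=r+1$, and $p^{(s)}_i=D$ defines a track.  We get
$y_j=(j+1)D$ and $g(y_{j-1},y_j)=(j+1)D+D/r\le y_{j+1}$.

When $\tau>1$ use \eqref{eq:alpha} to choose a multiple $B$ of $D$ with
$(\gamma-\alpha^{-1})B\ge D$, and set
  \[
p^{(s)}_0=B+sD\quad\text{and}\quad
p^{(s)}_{i+1}=D\big\lfloor g(p^{(s)}_{i-1},p^{(s)}_i)/D\big\rfloor\,.
  \]
Fix $s$ and drop it from the notation.  If $p_{i-1}\le\alpha p_i$ and
$p_i\ge B$, then one has $p_{i+1}\ge\gamma p_i-D\ge\alpha^{-1}p_i\ge p_i$.
By induction, $(p_i)$ is an increasing track.  As $g$ is linear, we get
  \[
g(y_{j-1},y_j)\le\sum_{s=0}^j\big(p^{(s)}_{j+1-s}+D\big)
=y_{j+1}-p^{(j+1)}_0+(j+1)D\le y_{j+1}\,.
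  \]
Set $\theta=(r\tau)^{-1}$, so that $\theta<1$ and
$g(y,y')=(\tau+\theta)y'-\tau\theta y$.  The inequality
$p_{i+1}\le g(p_{i-1},p_i)$ reads
$p_{i+1}-\theta p_i\le\tau(p_i-\theta p_{i-1})$.  It implies
$(1-\theta)p_i\le p_i-\theta p_{i-1}\le\tau^ip_0$, and hence
  \[
y_j\le c\,\tau^j\quad\text{with}\quad
c=\frac1{1-\theta}\sum_{s\ge0}(B+sD)\tau^{-s}<\infty\,.
  \]

In either case, take a complex provided by Proposition~\ref{prop:exact} and
set $M_n=\Coker(\phi_n)$, with generators in degree $0$.  One has
$\beta_0(M_n)=y_n$.

Let $F$ be a minimal graded free resolution of $M_n$.  Each $F_i$ is
generated in degrees at least $i$, and for $i\ge1$ the space
$(F_{i+1})_{i+1}$ maps isomorphically onto the kernel of the differential on
$A_1(F_i)_i$.  Linear exactness shows, by induction on $i$, that for
$1\le i\le n+1$ one has $(F_i)_i\cong k^{y_{n-i}}$, with differential given by
$\phi_{n+1-i}$.  In particular, $(F_n)_n\ne0$ and $(F_{n+1})_{n+1}=0$.

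Thus, $A_2(F_n)_n$ is a non-zero subspace of
$\Omega_{n+1}(M_n)\cap A_2F_n$ that lies in degree $n+2$, where
$A_{\ge1}\Omega_{n+1}(M_n)$ is zero.  We conclude that $w_{n+1}(M_n)\ne0$.
The assertion on fields of definition follows from \ref{ch:setup} and
Proposition~\ref{prop:exact}.
\end{proof}

\begin{proof}[Proof of Theorem \emph{\ref{thm:growth}(2)} and \emph{(3)}]
Let $d$ be the degree of a finite extension of $k$ over which all the $M_n$
are defined.  By Remark~\ref{rem:graded} and \eqref{eq:ld}, for each $n\ge1$
there is an $R$-module of linearity defect at least $n+1$, with at most
$dc\tau^n$, respectively $dcn$, generators.  Both assertions follow, as
$\lambda_R$ is non-decreasing.
\end{proof}

\section{Rings that are not thin}
\label{sec:converse}

Over a Koszul ring that is not thin, non-linear syzygies can keep appearing
at a constant rate for arbitrarily many steps.

\begin{theorem}
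  \label{thm:notthin}
If $R$ is Koszul and is not thin, then there exist a real number
$\eta\ge1/2$ and a sequence $(M_i)$ of non-zero $R$-modules, such that
  \[
\lim_{i\to\infty}\frac{w_n(M_i)}{\beta_0(M_i)}=\eta
  \quad\text{for every}\quad n\ge1\,.
  \]
\end{theorem}

\begin{construction}
  \label{con:h}
Let $C$ be a non-zero linear complex over $A$, in the sense of \ref{ch:good};
here $k$ is arbitrary.  Write the direct sum of its terms as $A\otimes_kY$,
let $\phi$ be the differential, and set $\rank C=\dim Y$.  Say that the
elements of $A_j\otimes_kY$ have \emph{weight} $j$; thus, $\phi$ raises
weights by $1$.  Let
  \[
h(C)=\dim\Coker(\phi\col A_1\otimes_kY\to A_2\otimes_kY)
  \]
be the dimension of the homology of $C$ in weight $2$, and set
  \[
M(C)=(A\otimes_kY)/(\operatorname{Im}\phi+A_2\otimes_kY)\,.
  \]
Graded by weight, this module is generated in degree $0$, and
$\beta_0(M(C))=\rank C$.

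Assume that $R$, and hence $A$, is Koszul.  Let $G$ be a minimal graded free
resolution of $k$ over $A$, and set $b_n=\rank_AG_n$.  The truncation
$G_{\le n}$ is a linear complex, and so is $C\otimes_AG_{\le n}$.
\end{construction}

\begin{lemma}
  \label{lem:tensor}
For each $n\ge0$ one has
  \[
h(C\otimes_AG_{\le n})=\sum_{j=0}^nw_{j+1}(M(C))\,b_{n-j}\,.
  \]
\end{lemma}

\begin{proof}
Set $M=M(C)$.  We show that both sides equal $\dim\Tor^A_{n+1}(M,k)_{n+2}$.

The module $\Omega=\partial(G_{n+1})\subseteq G_n$ lives in weights $1$ and
$2$, and is a subcomplex of $G_{\le n}$.  The quotient is quasi-isomorphic to
$k$, so the homology of $C\otimes_A(G_{\le n}/\Omega)$ lives in weight $0$.
Therefore, $C\otimes_AG_{\le n}$ and $C\otimes_A\Omega$ have the same
homology in weight $2$, namely, the component of weight $2$ of
$M\otimes_A\Omega$.  On the other hand, one has
  \[
\Tor^A_{n+1}(M,k)=\Ker(M\otimes_A\Omega\to M\otimes_AG_n)\,,
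  \]
and $M\otimes_AG_n$ vanishes in weight $2$.  This takes care of the left-hand
side.

For any $M$ generated in degree $0$, formula \eqref{eq:split} gives
$\Omega_1(M)\cong M'(-1)\oplus k(-2)^{w_1(M)}$, where $M'$ is generated in
degree $0$.  As $k$ is Koszul, it also gives $w_j(M')=w_{j+1}(M)$.  We obtain
  \[
\dim\Tor^A_{n+1}(M,k)_{n+2}=\dim\Tor^A_n(M',k)_{n+1}+w_1(M)b_n\,,
  \]
and induction on $n$ yields the right-hand side.
\end{proof}

\begin{proof}[Proof of Theorem \emph{\ref{thm:notthin}}]
Let $\eta$ be the infimum of $h(C)/\rank C$ over all non-zero linear
complexes.  To estimate it, choose a graded quotient with $r_S\ge e_S$.  Set
$y=\rank C$, and let $\rho$ and $\rho'$ be the ranks over $\ov k$ of the
differential of $S\otimes_AC$ on the components of weights $0$ and $1$.  One
has $\rho'\le e_Sy-\rho$ because $\phi^2=0$, and $\rho'\le e_S\rho$ because
$\phi$ is $S$-linear.  Consequently,
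  \[
h(C)\ge r_Sy-\rho'\ge e_Sy-\rho'\ge\max\{\rho,\,y-\rho\}\ge y/2\,,
  \]
and so $\eta\ge1/2$.

Set $B_n=b_0+\dots+b_n$.  The complex $C\otimes_AG_{\le n}$ has a filtration
whose factors are $B_n$ shifted copies of $C$.  This gives the second
inequality below; the first one holds by the definition of $\eta$:
  \[
\eta B_n\rank C\le h(C\otimes_AG_{\le n})\le B_nh(C)\,.
  \]
Choose complexes $C_i$ with $h(C_i)/\rank C_i\to\eta$, and use
Remark~\ref{rem:graded} to get $R$-modules $M_i$ with
$\agr{M_i}\cong M(C_i)$.  Lemma~\ref{lem:tensor} now yields
  \[
\lim_{i\to\infty}\sum_{j=0}^n\frac{w_{j+1}(M_i)}{\beta_0(M_i)}\,b_{n-j}
=\eta\sum_{j=0}^nb_{n-j}\quad\text{for every}\quad n\ge0\,.
  \]
As $b_0=1$, the assertion follows by induction on $n$.
\end{proof}

\begin{proof}[Proof of \emph{(iii)$\implies$(i)} in Theorem
\emph{\ref{thm:main}}]
By (iii), almost all $w_n(k)$ vanish.  If $n$ were the largest index with
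$w_n(k)\ne0$, then $k$ would be a direct summand of $\agr{\Omega_n(k)}$, by
\eqref{eq:split}, and one would get $w_{2n}(k)\ge w_n(k)>0$.  Thus, $R$ is
Koszul.  If $R$ were not thin, then Theorem~\ref{thm:notthin} would give
$c\ge n/2$ for every $n$.

So $R$ is thin.  Each module $M_n$ in Theorem~\ref{thm:existence} is defined
over some finite extension of $k$, and restriction of scalars does not change
the ratio $w_{n+1}/\beta_0$.  Hence (iii) gives $z^n\le c\beta_0(M_n)$ for all
$n$, and this implies $z\le\tau$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} characterizes a uniform version of the conclusion of
\cite[1.1]{AIS}.  We do not prove that every Koszul ring that is not thin has
a single module of infinite linearity defect.  That would follow from the
argument above whenever the infimum $\eta$ is attained.
\end{remark}

\section{Generic rings and examples}
\label{sec:generic}

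We first check that Theorem~\ref{thm:main} contains \cite[1.1]{AIS}, apart
from the case $\fm^2=0$, in which every module is Koszul.  Recall that an
\emph{inflation} is a flat local homomorphism $R\to(R',\fm',k')$ with
$\fm'=\fm R'$.

\begin{proposition}
If $\fm'$ has a Conca generator for some inflation $R\to R'$, then $R$ is thin.
\end{proposition}

\begin{proof}
One has $\agr{(R')}\cong k'\otimes_kA$.  After extension of scalars to
$\ov{k'}$, each graded quotient $S$ of $R$ therefore contains a linear form
$x$ with $x^2=0$ and $xS_1=S_2$.  If $x\ne0$, then $r_S\le e_S-1$.  If $x=0$,
then $r_S=0$.
\end{proof}

Let $k$ be algebraically closed and set $P=k[X_1,\dots,X_e]$.  For an
$r$-dimensional subspace $W$ of $P_2^*$ set $R_W=P/(W^\perp+P_{\ge3})$.  When
$R_W$ is Koszul it is defined by the quadrics in $W^\perp$ alone, so the
algebras in the next theorem are the generic algebras considered in \cite{Co}
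and \cite{AIS}.

\begin{theorem}
  \label{thm:generic}
Assume $1\le r\le e-1$.  For all $W$ in a dense open subset of the
Grassmannian, the ring $R=R_W$ is thin and has
  \[
\tau=\frac{e+\sqrt{e^2-4r}}{2r}\,.
  \]
Thus, $\lambda_R(m)=\log_\tau m+O(1)$ when $r\le e-2$, while $\lambda_R$
grows at least linearly when $r=e-1$.
\end{theorem}

\begin{proof}
Fix integers $s$ and $d$ with $1\le s\le r$ and $r-s<d\le e$.  For a subspace
$U\subseteq P_1$ of dimension $d$, the space $UP_1$ has dimension
$q=d(e-d)+\binom{d+1}2$.  The set of those $W$ with
$\dim(W\cap(UP_1)^\perp)\ge s$ is empty, or is a Schubert variety of
codimension
  \[
s(q-r+s)>d(e-d)\,.
  \]
As $U$ ranges over a projective variety of dimension $d(e-d)$, these sets
sweep out a proper closed subset.  Take $W$ outside of these closed subsets,
for all $s$ and $d$.

Let $S$ be a graded quotient with $r_S>0$, and set $U=\Ker(P_1\to S_1)$.
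Since $S_2^*$ lies in $W\cap(UP_1)^\perp$, we get $e-e_S\le r-r_S$.  The
larger root $z$ of $1-et+rt^2$ satisfies $z\ge1$, and hence
  \[
e_S\ge e-(r-r_S)z=z^{-1}+r_Sz\,.
  \]
By \ref{ch:z}, the ring is thin with $\tau\ge z$; taking $S=R$ gives
$\tau\le z$.  The last assertion follows from Theorem~\ref{thm:growth}.
\end{proof}

A thin ring need not have a Conca generator after any inflation.

\begin{example}
Let $R$ be the graded $k$-algebra in which $R_1$ consists of pairs $(X,Y)$,
with $X$ a $3\times2$ matrix and $Y$ a $2\times3$ matrix, $R_2$ is the space
of $3\times3$ matrices, $R_3=0$, and
  \[
(X,Y)\cdot(X',Y')=XY'+X'Y\,.
  \]
Thus, $e=12$ and $r=9$.  Given $(X,Y)$, over any extension of $k$, choose
non-zero vectors with $u^\tr X=0$ and $Yv=0$.  Each matrix $Z$ in
$(X,Y)R_1$ has $u^\tr Zv=0$, so no inflation has a Conca generator.

Let $S$ be a graded quotient with $r_S>0$.  View $S_2^*$ as a space of
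$3\times3$ matrices, whose columns span a space of dimension $i$ and whose
rows span one of dimension $j$.  One has $r_S\le ij$, and $e_S\ge2(i+j)$
because $S_1^*$ contains $R_1S_2^*$.  For $z=(2+\sqrt3)/3$ the inequality
$2(i+j)\ge z^{-1}+ijz$ holds for $1\le i,j\le3$, with equality when $i=j=3$.
Therefore, $R$ is thin and $\tau=(2+\sqrt3)/3>1$.
\end{example}

Finally, two known examples show that when $\tau=1$ the lower bound in
Theorem~\ref{thm:growth} has the right order of growth, and that no upper
bound can hold.

\begin{example}
Let $R$ be Gorenstein with $e=2$, so that $\tau=1$.  By \cite[4.6]{AIS}, the
indecomposable modules that are not Koszul are the cosyzygies
$\Omega_{-i}(k)$ with $i\ge1$.  The $i$th one has $i$ generators and linearity
defect $i$, so $\lambda_R(m)=m$.

Jorgensen and \c Sega \cite[\S1]{JS} construct an algebra $R$ with Hilbert
series $1+4t+3t^2$, in which one of the variables is a Conca generator; thus,
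$R$ is thin and $\tau=1$.  For each $s\ge1$ they exhibit a module $M_s$ with
two generators, such that the $(s+2)$nd differential in its minimal resolution
has a column with entries in $\fm^2$.  This gives $w_{s+2}(M_s)\ne0$, and so
$\lambda_R(2)=\infty$.
\end{example}

\end{document}
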